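\documentclass[aps,pra,reprint]{revtex4-2}
\usepackage{amsmath,amssymb,braket}
\newcommand{\st}{\mathrm{st}}
\newcommand{\Cin}{\operatorname{Cin}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title{Exact steady states and optimal population transfer of \ensuremath{\Lambda}-type three-level systems in lossy cavities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
When quantum light leaks out of a two-mode cavity, an enclosed $\Lambda$-type three-level system is left in a steady state that depends on the loss rate and on the photon statistics. This state has been described by simulations and by fitted formulas for one and two photons. Here, we derive it exactly for every initial state of light and every loss rate, including detuning and spontaneous emission. We then determine how much population can be transferred in the resonant system with cavity losses only. If one mode is initially empty, the transfer stays bounded away from unity at any intensity. If both modes are excited, the smallest residual population, over all loss rates and all states with mean photon number at most $\bar n$, is asymptotically $5.286/\bar n$. Twin Fock states attain this value, whereas the optimum for classical light is $6.903/\bar n$. Both constants are obtained in closed form.
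\end{abstract}

\maketitle

\section{INTRODUCTION}

In a cavity with a low $Q$-factor, the light-matter interaction ends without external timing, because the photons escape. A $\Lambda$-type three-level system (3LS) keeps a record of this interaction in its two lower levels. Rose, Tikhonova, Meier, and Sharapova \cite{Rose2022} showed that the resulting steady state can be controlled by the loss rate and by the photon statistics, continuing studies of the same system without losses \cite{Popolitova} and with several loss channels \cite{Rose2021}. With the second mode initially empty, they simulated Fock, coherent, and squeezed light, and they fitted approximate expressions to the data for one photon and for part of the two-photon problem. We are not aware of an exact expression for general light, or of a determination of the best possible transfer.

Several related problems are well understood. The damped two-level Jaynes-Cummings model has been solved by expansions in eigenmodes and factorial moments \cite{Daeubler,Briegel,Suttorp}, and we borrow the use of such moments. The SU(2) symmetry of a $\Lambda$ system with equal couplings is known from quantum cloning \cite{Simon}. Errors of order $1/\bar n$ are familiar from the control of qubits by quantized fields \cite{vanEnk,Ozawa,Igeta}, where nonclassical light can reduce them \cite{Goldberg}. Those results concern a prescribed pulse or interaction time. They do not limit the transfer studied here, which can be perfect at a chosen instant in a lossless cavity.

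In this article, we solve the steady-state problem exactly and use the solution to optimize over all states of light and all loss rates. Section~\ref{sec:model} defines the model, Section~\ref{sec:results} contains the results and their derivations, and Section~\ref{sec:conclusion} concludes. All decimal numbers are evaluations of closed formulas.

\section{THEORETICAL MODEL}\label{sec:model}

As in Ref.~\cite{Rose2022}, the lower levels $\ket1$ and $\ket2$ are connected to the upper level $\ket3$ by two modes $\hat a_1$ and $\hat a_2$ with the same coupling $g$ and the same loss rate $\kappa>0$. We set $\hbar=g=1$, so that $\kappa$ equals the parameter $\tilde\kappa$ of that work. In addition, we allow for a common detuning $\Delta$ and for spontaneous emission at a total rate $\gamma\geq0$, shared equally between the two transitions. With $\hat\sigma_{il}=\ket i\bra l$, the density matrix in the rotating frame obeys
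\begin{subequations}\label{eq:master}
\begin{align}
\partial_t\hat\rho&=-i[\hat H,\hat\rho]+\sum_{l=1}^2\Big(\kappa\mathcal L[\hat a_l]+\frac\gamma2\mathcal L[\hat\sigma_{l3}]\Big)\hat\rho,\\
\hat H&=\hat A+\hat A^\dagger+\Delta\hat\sigma_{33},\qquad \hat A=\sum_{l=1}^2\hat a_l\hat\sigma_{3l},
\end{align}
\end{subequations}
where $\mathcal L[\hat X]\hat\rho=\hat X\hat\rho\hat X^\dagger-\frac12\{\hat X^\dagger\hat X,\hat\rho\}$. The original model is recovered for $\Delta=\gamma=0$. Initially, level $\ket3$ is empty, and the state is otherwise arbitrary.

Let $\hat n=\hat n_1+\hat n_2$ be the total photon number. The excitation number $\hat N=\hat n+\hat\sigma_{33}$ commutes with $\hat H$, and each loss event lowers it by one. Coherences between different $N$ therefore never affect the state of the lower levels, and we may treat each initial $N$ separately and average afterwards.

A state with $N\geq1$ could avoid decay only if it were a photon-free eigenstate of $\hat H$, and no such state exists. For bounded $N$, the population of the sectors $N\geq1$ thus decays exponentially. The steady state consists of an empty cavity and a state of the two lower levels, with populations $O_{1,\st}$ and $O_{2,\st}=1-O_{1,\st}$.

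Throughout, $(N)_j=N(N-1)\cdots(N-j+1)$ is the falling factorial, and colons denote normal ordering.

\section{RESULTS AND DISCUSSION}\label{sec:results}

The presentation has four parts. In Section~\ref{sec:general}, we reduce the time-integrated equations of motion to two first-order recursions. These are solved in Section~\ref{sec:solution}. Section~\ref{sec:one} treats excitation by one field in the different loss regimes. Finally, Section~\ref{sec:optimal} identifies optimal states of both fields.

\subsection{General analysis of the system}\label{sec:general}

For a traceless Hermitian $2\times2$ matrix $M$, we define
\begin{equation}
\begin{gathered}
\hat S=\sum_{i,l=1}^2M_{il}\hat\sigma_{li},\qquad
\hat F=\sum_{i,l=1}^2M_{il}\hat a_i^\dagger\hat a_l,\\
\hat B=\sum_{i,l=1}^2M_{il}\hat\sigma_{3i}\hat a_l .
\end{gathered}
\end{equation}
The values $\braket{\hat S}_\st$ for all $M$ determine the complete steady state. The commutation relations give
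\begin{equation}\label{eq:algebra}
\hat A\hat S=\hat B,\quad \hat A\hat A^\dagger=(\hat n+2)\hat\sigma_{33},\quad \hat B\hat A^\dagger=\hat F\hat\sigma_{33}.
\end{equation}
Let $\hat F_1=0$ and $\hat F_j={:}\hat n^{j-2}\hat F{:}=(\hat n-1)_{j-2}\hat F$ for $j\geq2$. Then
\begin{subequations}\label{eq:ordering}
\begin{align}
(\hat n)_{j-1}\hat F&=\hat F_{j+1}+(j-1)\hat F_j,\\
(\hat n+2)\hat F_j&=\hat F_{j+1}+(j+1)\hat F_j,\quad j\geq2.
\end{align}
\end{subequations}
We consider five families of normally ordered operators:
\begin{equation}
\begin{gathered}
\hat B_j=(\hat n)_{j-1}\hat B,\qquad \hat C_j=\hat A^\dagger\hat B_j,\\
\hat U_j=\hat F_j\hat\sigma_{33},\qquad \hat W_j=\hat F_j\hat A,\qquad \hat V_j=\hat A^\dagger\hat F_j\hat A.
\end{gathered}
\end{equation}
Cavity loss damps a normally ordered product of $\ell$ field operators at the rate $\kappa\ell/2$. Using this fact together with Eqs.~(\ref{eq:algebra}) and (\ref{eq:ordering}), we obtain closed equations for the expectation values, which we write without hats:
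\begin{widetext}
\begin{subequations}\label{eq:moments}
\begin{align}
\dot S&=i(B_1-B_1^*),\label{eq:S}\\
\dot B_j&=i[C_j-U_{j+1}-(j-1)U_j]-G_jB_j,\label{eq:B}\\
\dot C_j&=i[B_{j+1}+(j+1)B_j]-i[W_{j+1}^*+(j-1)W_j^*]-\kappa jC_j+\tfrac\gamma2U_{j+1},\label{eq:C}\\
\dot U_j&=i(W_j^*-W_j)-\Gamma_jU_j,\label{eq:U}\\
\dot W_j&=i[V_j-U_{j+1}-(j+1)U_j]-G_jW_j,\label{eq:W}\\
\dot V_j&=i[W_{j+1}+(j+1)W_j-\mathrm{c.c.}]-\kappa jV_j+\tfrac\gamma2U_{j+1}.\label{eq:V}
\end{align}
\end{subequations}
\end{widetext}
Here, $j\geq1$ in Eqs.~(\ref{eq:B}) and (\ref{eq:C}), $j\geq2$ in the last three equations, and
\begin{equation}
G_j=\kappa(j-\tfrac12)+\tfrac\gamma2-i\Delta,\qquad\Gamma_j=\kappa(j-1)+\gamma.
\end{equation}

We take a state with bounded $N$, for which the hierarchy terminates, and integrate over $0\leq t<\infty$. A bar denotes this integral. All five families vanish at $t\to\infty$. Their only nonzero initial values are
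\begin{equation}
\mu_j=C_j(0),\qquad \nu_j=V_j(0).
\end{equation}
Since $\bar U_j$ and $\bar V_j$ are real, Eq.~(\ref{eq:W}) shows that $G_j\bar W_j$ is imaginary. Equation~(\ref{eq:U}) gives $2\operatorname{Im}\bar W_j=\Gamma_j\bar U_j$. With $h_j=\Gamma_jG_j/(2\re G_j)$ and $P_j=-i\bar B_j$, we conclude from Eqs.~(\ref{eq:B}), (\ref{eq:U}), and (\ref{eq:W}) that
\begin{subequations}
\begin{align}
\bar W_j&=ih_j^*\bar U_j,\\
\bar V_j&=\bar U_{j+1}+(j+1+G_j^*h_j)\bar U_j,\\
\bar C_j&=G_jP_j+\bar U_{j+1}+(j-1)\bar U_j .
\end{align}
\end{subequations}
Substitution into Eqs.~(\ref{eq:V}) and (\ref{eq:C}) leaves two first-order recursions,
\begin{subequations}
\begin{align}
\nu_j&=\alpha_j\bar U_j+\beta_j\bar U_{j+1},\label{eq:recU}\\
\mu_j&=d_jP_j+P_{j+1}+(h_{j+1}+\kappa j-\tfrac\gamma2)\bar U_{j+1}\notag\\
&\quad+(j-1)(h_j+\kappa j)\bar U_j,\label{eq:recP}
\end{align}
\end{subequations}
with the coefficients
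\begin{subequations}
\begin{align}
\alpha_j&=(j+1)(\Gamma_j+\kappa j)+\kappa jG_j^*h_j>0,\\
\beta_j&=2\kappa j+\tfrac\gamma2,\qquad d_j=j+1+\kappa jG_j .
\end{align}
\end{subequations}
According to Eq.~(\ref{eq:S}), the quantity we need is $S_\st-S(0)=-2\re P_1$.

\subsection{Analytical solution}\label{sec:solution}

\subsubsection{Arbitrary initial states}

Let $p_0=1$ and $p_j=1/(d_1\cdots d_j)$. We define real numbers $r_j$ by $r_1=0$ and, for $j\geq2$,
\begin{align}
\alpha_jr_j-\beta_{j-1}r_{j-1}=\re\big[&p_{j-1}(h_j+\kappa j-\kappa-\tfrac\gamma2)\notag\\
&-(j-1)p_j(h_j+\kappa j)\big].\label{eq:r}
\end{align}
We multiply Eq.~(\ref{eq:recP}) by $(-1)^{j-1}p_j$, sum over $j$, and take the real part. The terms with $P_j$ telescope to $\re P_1$. By Eq.~(\ref{eq:r}), the remaining terms equal $\sum_{j\geq2}(-1)^j(\alpha_jr_j-\beta_{j-1}r_{j-1})\bar U_j$, which is $\sum_{j\geq2}(-1)^jr_j\nu_j$ by Eq.~(\ref{eq:recU}). This yields the exact steady state:
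\begin{equation}\label{eq:main}
S_\st=S(0)-2\sum_{j\geq1}(-1)^{j-1}\big[\re(p_j\mu_j)+r_j\nu_j\big].
\end{equation}
The sum is finite for each $N$, and averaging over $N$ covers every initial state. The result includes the coherence between the lower levels and allows for initial light-matter entanglement.

From now on, the 3LS starts in $\ket1$. The choice $M=\operatorname{diag}(1,-1)$ gives
\begin{align}
O_{2,\st}=\sum_{j\geq1}(-1)^{j-1}\big[&\re(p_j)\braket{{:}\hat n_1\hat n^{j-1}{:}}\notag\\
&+r_j\braket{{:}\hat n_1(\hat n_1-\hat n_2)\hat n^{j-2}{:}}\big],\label{eq:O2}
\end{align}
where the second term is absent for $j=1$. The light thus enters only through its initial joint photon number distribution.

\subsubsection{Resonant system with cavity losses only}

In the remainder of this article, $\Delta=\gamma=0$ and $x=\kappa^2$. Then $h_j=\kappa(j-1)/2$ and $\alpha_j=\kappa(2j-1)\eta_j$, and
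\begin{equation}
d_j=j+1+xj(j-\tfrac12),\qquad \eta_j=j+1+\tfrac x4j(j-1).
\end{equation}
The right-hand side of Eq.~(\ref{eq:r}) becomes $\kappa(j-1)[3p_{j-1}-(3j-1)p_j]/2$. We use $p_{j-1}=d_jp_j$ and $2(2j-1)\eta_j-(j-1)d_j=(j+1)(3j-1)$ to find that $q_j=p_j+r_j$ obeys
\begin{equation}\label{eq:q}
(2j-1)\eta_jq_j=2(j-1)q_{j-1}+(3j-1)p_j .
\end{equation}
If the second mode is empty, Eq.~(\ref{eq:O2}) reduces to
\begin{equation}\label{eq:onefield}
O_{2,\st}=\sum_{j\geq1}(-1)^{j-1}q_j\braket{\hat a_1^{\dagger j}\hat a_1^j}.
\end{equation}
We have $p_j\leq(4/x)^j/(2j)!$ and $(3j-1)p_j\leq3p_{j-1}$, so induction in Eq.~(\ref{eq:q}) gives $0<q_j\leq(40/x)^j/(2j)!$. The series therefore converges absolutely whenever the moments are bounded by $j!$ times an exponential in $j$. This includes coherent, thermal, and squeezed vacuum light. Their moments are $\bar n^j$, $j!\,\bar n^j$, and the derivatives of $(1-2\bar nt-\bar nt^2)^{-1/2}$ at $t=0$, respectively.

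For Fock states, we introduce the two sequences
\begin{subequations}\label{eq:eT}
\begin{align}
e_N&=\sum_{j=1}^N(-1)^{j-1}p_j(N)_j,\\
T_N&=\sum_{j=1}^N(-1)^{j-1}q_j(N)_j,
\end{align}
\end{subequations}
with $e_0=T_0=0$. Here, $T_N$ is the transferred population for $N$ photons in the first mode and none in the second. For $k$ and $m$ photons in the two modes and $N=k+m\geq2$, Eq.~(\ref{eq:O2}) reads
\begin{equation}\label{eq:Fock}
O_{2,\st}(k,m)=\frac{k(k-1)T_N+km(2e_N-T_N)}{N(N-1)} .
\end{equation}
The two cases that were approximated in Ref.~\cite{Rose2022} are
\begin{subequations}
\begin{align}
T_1&=e_1=\frac2{4+\kappa^2},\\
T_2&=\frac{4(32+51\kappa^2+9\kappa^4)}{9(1+\kappa^2)(4+\kappa^2)(6+\kappa^2)} .
\end{align}
\end{subequations}
The exact $T_1$ vanishes for $\kappa\to\infty$, while the fitted expression tends to $11/36$.

\subsubsection{Difference equations}

Bounds that are uniform in $N$ are hard to read off from alternating sums, so we also need equations in $N$. Let
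\begin{equation}
\begin{gathered}
\nabla f_N=f_N-f_{N-1},\qquad v_N=\nabla e_N,\\
\mathcal Df_N=(N-\tfrac12)\nabla f_N-(N-1)\nabla f_{N-1},\\
Q_N=(1+\tfrac1N)T_N+\tfrac x2\mathcal DT_N .
\end{gathered}
\end{equation}
Terms that carry a factor $N-1$ are zero for $N=1$. For $N\geq1$,
\begin{subequations}
\begin{gather}
x\mathcal De_N=1-(1+\tfrac1N)e_N,\label{eq:de}\\
(N+1)\nabla T_N+(N-1)\nabla Q_N=\chi_N,\label{eq:dT}
\end{gather}
\end{subequations}
where $\chi_N=3v_N-e_N/N$. To verify these equations, we insert Eq.~(\ref{eq:eT}) and use
\begin{align*}
\nabla(N)_j&=j(N-1)_{j-1},\\
\mathcal D(N)_j&=j(j-\tfrac12)(N-1)_{j-1},\\
(1+\tfrac1N)(N)_j&=(N-1)_j+(j+1)(N-1)_{j-1},\\
(N-1)\nabla(N-1)_j&=j(N-1)_j .
\end{align*}
Equation~(\ref{eq:de}) then reduces to $d_jp_j=p_{j-1}$. The left-hand side of Eq.~(\ref{eq:dT}) maps $(N)_j$ to $2j(N-1)_j+(2j-1)\eta_j(N-1)_{j-1}$, so this equation reduces to Eq.~(\ref{eq:q}).

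Equation~(\ref{eq:de}) describes a damped oscillator in the variable $N$ and has an exact energy balance. We multiply it by $2v_N$ and use
\begin{align*}
2v_N\mathcal De_N&=\nabla(Nv_N^2)+(N-1)(\nabla v_N)^2,\\
2v_Ne_N&=\nabla(e_N^2)+v_N^2 .
\end{align*}
Summation gives
\begin{equation}\label{eq:energy}
e_N(2-e_N)=xNv_N^2+\frac{e_N^2}N+D_N,
\end{equation}
with the nondecreasing sequence
\begin{align}
D_N={}&\sum_{j=1}^N\Big[x(j-1)(\nabla v_j)^2+(1+\tfrac1j)v_j^2\Big]\notag\\
&+\sum_{j=1}^{N-1}\frac{e_j^2}{j(j+1)} .\label{eq:D}
\end{align}
In particular, $0\leq e_N\leq2$ and $|v_N|\leq1/(\kappa\sqrt N)$.

\subsection{One field in different loss regimes}\label{sec:one}

If the second mode is empty, $O_{2,\st}$ is the average of $T_N$ over the photon statistics of the first mode. A bound on all $T_N$ thus holds for every state of that mode.

\subsubsection{Small and high losses}

For $\kappa\to0$, Eq.~(\ref{eq:de}) gives $e_N=N/(N+1)$, and Eq.~(\ref{eq:dT}) becomes
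\begin{equation}\label{eq:weakrec}
(N+1)(2N-1)\nabla T_N=T_{N-1}-\frac{N-3}{N+1}.
\end{equation}
Its solution is
\begin{equation}\label{eq:weak}
T_N=\frac{2N+1}{N+1}\sum_{j=1}^N\frac{3-j}{(j+1)(4j^2-1)} .
\end{equation}
Once the right-hand side of Eq.~(\ref{eq:weakrec}) is nonpositive, it is negative for all larger $N$. Since $T_9=0.64489>7/11$ and $T_{10}=0.64493<2/3$, the ten-photon Fock state is the best single-field state in this limit.

A partial fraction decomposition gives $T_N\to\frac{13}3-\frac{16}3\ln2=0.637$ for $N\to\infty$. Bright coherent light and bright squeezed vacuum both approach this value. At $\bar n=10$, however, the squeezed vacuum has the vacuum probability $1/\sqrt{11}$, which limits the transfer to less than $0.46$. This agrees with the values below $1/2$ reported in Ref.~\cite{Rose2022}.

For $\kappa\to\infty$, Eq.~(\ref{eq:q}) gives $x^jq_j\to16^j/[4(2j)!]$. At fixed $N/\kappa^2$, dominated convergence then yields
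\begin{equation}\label{eq:strong}
T_N\to\tfrac12\sin^2(2\sqrt N/\kappa).
\end{equation}
The decaying field drives a Rabi oscillation, after which the upper level empties equally into both lower levels. This makes quantitative the dependence on the Rabi phase that was invoked in Ref.~\cite{Rose2022}.

\subsubsection{Bounds for all loss rates}

We now show that, for all $N\geq1$ and $\kappa>0$,
\begin{subequations}\label{eq:bounds}
\begin{align}
T_N&\leq e_N(2-e_N)-\frac4{(4+\kappa^2)^2},\label{eq:bound1}\\
T_N&\leq\frac12e_N(2-e_N)+\frac5\kappa .\label{eq:bound2}
\end{align}
\end{subequations}
Because $e_N(2-e_N)\leq1$, the first bound for $\kappa\leq11$ and the second for $\kappa\geq11$ imply
\begin{equation}\label{eq:ceiling}
T_*=\sup_{N,\kappa}T_N<1 .
\end{equation}
Complete transfer therefore cannot be approached with one field. By Eqs.~(\ref{eq:strong}) and (\ref{eq:bound2}), the best transfer tends to $1/2$ for $\kappa\to\infty$.

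The derivation compares quadratic forms $Z=Z_{11}y^2+2Z_{12}yz+Z_{22}z^2$. For $N\geq1$, consider the auxiliary flow
\begin{equation*}
\dot y=-(N+1)z-\tfrac\kappa2Ny,\qquad \dot z=y-\tfrac\kappa2(N-1)z,
\end{equation*}
and define $\mathcal T_NZ=-\dot Z/(\kappa N)$. In components,
\begin{subequations}\label{eq:Tcomp}
\begin{align}
(\mathcal T_NZ)_{11}&=Z_{11}-\frac{2Z_{12}}{\kappa N},\\
(\mathcal T_NZ)_{12}&=\frac{2N-1}{2N}Z_{12}+\frac{(N+1)Z_{11}-Z_{22}}{\kappa N},\\
(\mathcal T_NZ)_{22}&=\frac{N-1}NZ_{22}+\frac{2(N+1)}{\kappa N}Z_{12}.
\end{align}
\end{subequations}
The flow has a negative trace and a positive determinant, so all its solutions decay. Hence $Z=\kappa N\int_0^\infty\mathcal T_NZ\,\mathrm dt$ along the flow, and $\mathcal T_NZ\geq0$ implies $Z\geq0$.

With $u_N=\kappa Nv_N$ and $u_0=0$, we introduce
\begin{align*}
\Theta_N&=T_Ny^2+\kappa N(\nabla T_N)yz+NQ_Nz^2,\\
K_N&=y^2+(N+e_N)z^2-[(1-e_N)y-u_Nz]^2,\\
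I_N&=y^2+(N+1)z^2,
\end{align*}
where $\Theta_0=K_0=0$. These forms satisfy
\begin{subequations}\label{eq:forms}
\begin{align}
\mathcal T_N\Theta_N&=\Theta_{N-1}+\chi_Nz^2,\\
\mathcal T_NK_N&=K_{N-1}+\chi_Nz^2+(v_Ny+z\nabla u_N)^2,\\
\mathcal T_NI_N&=I_{N-1}-z^2/N .
\end{align}
\end{subequations}
The first relation follows from Eqs.~(\ref{eq:Tcomp}) and (\ref{eq:dT}), and the third is immediate. For the second, we write Eq.~(\ref{eq:de}) as $N-(N+1)e_N=\kappa(N\nabla u_N-u_N/2)$. Dropping the index $N$ on $e$, $u$, and $v$, we then find the following 11, 12, and 22 components of $\mathcal T_NK_N$:
\begin{gather*}
e(2-e)-2(1-e)v,\qquad (1-e)(u-\nabla u)+uv,\\
N-1+e-e/N+2v-u^2+2u\nabla u .
\end{gather*}
They agree with the right-hand side because $e_{N-1}=e-v$ and $u_{N-1}=u-\nabla u$.

For $N=1$, we have $u_1^2=2e_1-4e_1^2$ and $Q_1=\frac12+e_1$. The Cauchy-Schwarz inequality gives
\begin{equation*}
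K_1-\Theta_1=\tfrac14I_1-[(\tfrac12-e_1)y-u_1z]^2\geq e_1^2I_1 .
\end{equation*}
By Eq.~(\ref{eq:forms}) and induction, $K_N-\Theta_N\geq e_1^2I_N$ for all $N$. Setting $(y,z)=(1,0)$ proves Eq.~(\ref{eq:bound1}).

For the second bound, let $L_N=NI_N/(N+1)$. Then $\mathcal T_NL_N\geq L_{N-1}\geq(N-1)z^2$, and
\begin{equation*}
\Theta_1-\tfrac12K_1=\tfrac12[(e_1y+u_1z)^2+e_1z^2]\leq\tfrac32e_1L_1 .
\end{equation*}
Since $\chi_N\leq3|v_N|$, induction gives $\Theta_N-\frac12K_N\leq\lambda_NL_N$ with
\begin{equation*}
\lambda_N=\frac32e_1+\frac32\sum_{j=2}^N\frac{|v_j|}{j-1}\leq\frac3{4\kappa}+\frac{3(1+\sqrt2)}{2\kappa}<\frac5\kappa .
\end{equation*}
Here, we used $e_1\leq1/(2\kappa)$, $|v_j|\leq1/(\kappa\sqrt j)$, and $[(j-1)\sqrt j]^{-1}\leq(1+\sqrt2)[(j-1)^{-1/2}-j^{-1/2}]$. Setting $(y,z)=(1,0)$ proves Eq.~(\ref{eq:bound2}).

These bounds are not sharp at intermediate $\kappa$, and they do not determine $T_*$. A lower bound on $T_*$ is the value $T_5=0.6839$ at $\kappa^2=2$.

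\subsection{Optimal initial states of light}\label{sec:optimal}

The limitation (\ref{eq:ceiling}) disappears when both modes are excited. Let $\varepsilon(\bar n)$ be the infimum of $O_{1,\st}$ over all $\kappa>0$ and all two-mode states with $\braket{\hat n}\leq\bar n$, including mixed and entangled states. Let $\varepsilon_{\mathrm{cl}}(\bar n)$ be the same infimum over classical light, i.e., over mixtures of coherent states. We prove that
\begin{subequations}\label{eq:law}
\begin{align}
\lim_{\bar n\to\infty}\bar n\,\varepsilon(\bar n)&=c=5.286,\\
\lim_{\bar n\to\infty}\bar n\,\varepsilon_{\mathrm{cl}}(\bar n)&=c+1+\frac{\pi^2}{16}=6.903,
\end{align}
\end{subequations}
where
\begin{equation}\label{eq:c}
c=\frac{\pi^2}8\Big[5\Cin(2\pi)-4\Cin(\pi)-\frac12\Big]-1
\end{equation}
and $\Cin(\theta)=\int_0^\theta(1-\cos t)\,\mathrm dt/t$. The limits are attained at $\kappa=2\sqrt{\bar n}/\pi$, by twin Fock states ($k=m$) and by two coherent states of equal intensity, respectively.

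At this loss rate, the decaying field acts as a $2\pi$ pulse. It reverses the sign of the bright superposition of the lower levels and thereby exchanges them, which is a known mechanism for classical pulses \cite{Morris,Kyoseva}. The content of Eq.~(\ref{eq:law}) is the exact quantum error of this process and the fact that no other state or loss rate does better asymptotically.

\subsubsection{Scaling limit}

Let $s=N/x$ and
\begin{equation}
E(s)=1-\cos2\sqrt s=\sum_{j\geq1}(-1)^{j-1}\frac{(4s)^j}{(2j)!} .
\end{equation}
Fix $s_0\geq1$ and let $x\to\infty$. Uniformly for $s\leq s_0$,
\begin{equation}\label{eq:scaling}
x^\ell\nabla^\ell e_N=E^{(\ell)}(s)+O(1/x),\qquad \ell=0,1,2,
\end{equation}
provided that $N\geq\ell$. This follows term by term from Eq.~(\ref{eq:eT}). Indeed, $x^jp_j(2j)!/4^j$ lies between $1-4j/x$ and $1$. Moreover, $\nabla^\ell(N)_j=(j)_\ell(N-\ell)_{j-\ell}$, and $(N-\ell)_{j-\ell}/x^{j-\ell}$ differs from $s^{j-\ell}$ by at most $j^2s_0^j/x$. The factor $1/(2j)!$ makes the errors summable.

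Averaging the case $\ell=1$ over the first $N$ indices gives $xe_N/N=E(s)/s+O(1/x)$. Equation~(\ref{eq:D}) is therefore a Riemann sum, and $xD_N=J(s)+o(1)$ with the increasing function
\begin{equation}\label{eq:J}
J(s)=\int_0^s\Big[tE''(t)^2+E'(t)^2+\frac{E(t)^2}{t^2}\Big]\mathrm dt .
\end{equation}
In the variable $\theta=2\sqrt s$,
\begin{align*}
\frac J2={}&\int_0^\theta\Big[\frac1t-\frac{\sin2t}{t^2}+\frac{\sin^2t+4(1-\cos t)^2}{t^3}\Big]\mathrm dt\\
={}&5\Cin(2\theta)-4\Cin(\theta)-\frac12+\frac{\sin2\theta}{2\theta}-\frac{\sin^2\theta}{2\theta^2}\\
&-\frac{2(1-\cos\theta)^2}{\theta^2}-\frac{4(1-\cos\theta)\sin\theta}\theta ,
\end{align*}
as can be checked by differentiation. At $\theta=\pi$, this gives
\begin{equation}\label{eq:sJ}
sJ(s)=4c\quad\text{for}\quad s=\pi^2/4 .
\end{equation}

\subsubsection{Twin Fock states and coherent states}

We choose $x=4N/\pi^2$. Since $E(\pi^2/4)=2$ and $E'(\pi^2/4)=0$, Eq.~(\ref{eq:scaling}) gives $e_N\to2$ and $xNv_N^2=O(N^{-2})$. Equations~(\ref{eq:energy}) and (\ref{eq:sJ}) then yield
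\begin{equation}\label{eq:eN}
2-e_N=\frac{2+2c+o(1)}N ,
\end{equation}
and $T_N\to0$ by Eq.~(\ref{eq:bound1}). For $k=m=N/2$, Eq.~(\ref{eq:Fock}) gives
\begin{equation}
O_{1,\st}=1-\frac{e_N}2-\frac{e_N-T_N}{2(N-1)}=\frac{c+o(1)}N .
\end{equation}

Next, consider coherent states with a total mean photon number $\bar n$, of which a fraction $f$ is in the first mode. Let $\tilde e$ and $\tilde T$ be the averages of $e_N$ and $T_N$ over the Poisson distribution with mean $\bar n$. This average replaces $(N)_j$ by $\bar n^j$, and Eq.~(\ref{eq:O2}) becomes
\begin{equation}\label{eq:coh}
O_{1,\st}=1-f\tilde e+f(2f-1)(\tilde e-\tilde T).
\end{equation}
For $\bar n=N$ and $x=4N/\pi^2$, the expansion $N^j-(N)_j=\frac12j(j-1)N^{j-1}+O(j^4N^{j-2})$ gives
\begin{equation*}
\tilde e-e_N=\frac{s^2E''(s)}{2N}+O(N^{-2})=-\frac{\pi^2}{8N}+O(N^{-2}).
\end{equation*}
With $f=1/2$ and Eq.~(\ref{eq:eN}), we obtain $NO_{1,\st}\to c+1+\pi^2/16$. Rounding $\bar n$ down to an even integer shows that both values in Eq.~(\ref{eq:law}) are attained.

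\subsubsection{Lower bound for arbitrary light}

We begin with Fock states. With $f=k/N$, $e=e_N$, and $T=T_N$, Eq.~(\ref{eq:Fock}) can be rearranged as
\begin{align}
O_{1,\st}={}&(1-fe)^2+f^2[e(2-e)-T]+f(1-f)T\notag\\
&-\frac{2f(1-f)(e-T)}{N-1} .\label{eq:decomp}
\end{align}
The first three terms are nonnegative by Eq.~(\ref{eq:bound1}), and the last one is at least $-1/(N-1)$.

Consider any sequence of Fock states and loss rates with $N\to\infty$ along which $NO_{1,\st}$ converges to a finite value. We pass to a subsequence on which $f$, $e$, and $T$ converge. Each of the first three terms in Eq.~(\ref{eq:decomp}) tends to zero, so the limits satisfy
\begin{equation*}
fe=1,\qquad T=e(2-e),\qquad(1-f)T=0 .
\end{equation*}
If $f=1$, then $e=T=1$, which contradicts Eq.~(\ref{eq:ceiling}). Hence $T=0$. Since $e\geq1$, it follows that $e=2$ and $f=1/2$. Equations~(\ref{eq:decomp}) and (\ref{eq:energy}) now give
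\begin{align}
NO_{1,\st}&\geq[\tfrac14+o(1)]Ne(2-e)-1-o(1)\notag\\
&\geq[\tfrac14+o(1)]ND_N-o(1).\label{eq:lower}
\end{align}

In particular, $ND_N$ is bounded. Because $D_N\geq D_1=8/(4+x)^2$, this forces $x\to\infty$. Whenever $N\geq x$, we have $D_N\geq D_{\lfloor x\rfloor}=[J(1)+o(1)]/x$, so $N/x$ is bounded as well. On a further subsequence, $N/x\to s$, and Eq.~(\ref{eq:scaling}) requires $E(s)=2$. Thus $s\geq\pi^2/4$ and $ND_N\to sJ(s)\geq4c$. By Eq.~(\ref{eq:lower}), the limit of $NO_{1,\st}$ is at least $c$. Consequently, for each $0<\delta<c$ there is an $N_0$ such that $O_{1,\st}(k,m)\geq(c-\delta)/N$ for all $N\geq N_0$ and all $\kappa$.

For each of the finitely many Fock states with $N<N_0$, the population $O_{1,\st}$ has a positive lower bound that is independent of $\kappa$. To see this, note that it is continuous for $0\leq x<\infty$ and tends to $1$ for $x\to\infty$. It is positive at $x=0$ by Eq.~(\ref{eq:Fock}), since there $e_N<1$ and $0\leq T_N<1$. For $x>0$, the loss of all photons within a short time $t$ gives the stationary state $\ket{1,0,0}$ a population $(\kappa t)^N[1+O(t)]>0$, which cannot decrease later.

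Combining both cases, there is a constant $N_1>0$ with $O_{1,\st}(k,m)\geq(c-\delta)/(N+N_1)$ for all $k$, $m$, and $\kappa$. An arbitrary state of light gives an average of these populations. Jensen's inequality yields $\varepsilon(\bar n)\geq(c-\delta)/(\bar n+N_1)$, which completes the proof of the first limit in Eq.~(\ref{eq:law}).

\subsubsection{Lower bound for classical light}

Equation~(\ref{eq:coh}) equals the first line of Eq.~(\ref{eq:decomp}) with $e$ and $T$ replaced by $\tilde e$ and $\tilde T$. By concavity, $\tilde e(2-\tilde e)$ is at least the Poisson average of $e_N(2-e_N)$, and hence at least $\tilde T$. Also, $\tilde T\leq T_*$. The previous argument therefore applies to any sequence of coherent states and loss rates with $\bar n\to\infty$ and bounded $\bar nO_{1,\st}$. It gives $f\to1/2$, $\tilde e\to2$, and
\begin{equation}\label{eq:lowercl}
\bar nO_{1,\st}\geq[\tfrac14+o(1)]\,\bar n\Big\langle\frac{e_N^2}N+D_N+xNv_N^2\Big\rangle ,
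\end{equation}
where the brackets denote the Poisson average and the term $N=0$ is omitted.

Both $N/\bar n\to1$ and $e_N\to2$ hold in probability. Since $D_N$ is nondecreasing, $\bar nD_{\lfloor\bar n/2\rfloor}$ is bounded. As before, we obtain $x\to\infty$ and, on a subsequence, $\bar n/x\to s$ with $E(s)=2$. By Fatou's lemma, the first two terms of $\bar n\langle\cdots\rangle$ contribute at least $4$ and $sJ(s)\geq4c$ in the limit.

For the third term, we write $N=\bar n+\zeta\sqrt{\bar n}$, where $\zeta$ is asymptotically a standard normal variable. Equation~(\ref{eq:scaling}) gives $\sqrt{xN}\,v_N=\sin(2\sqrt{N/x})+O(1/x)$. The phase approaches an odd multiple $\theta$ of $\pi$. Uniformly for bounded $\zeta$, we thus have
\begin{equation*}
\bar n\,xNv_N^2=[1+o(1)]\,[b+\sqrt s\,\zeta+o(1)]^2,
\end{equation*}
where $b=\sqrt{\bar n}\,(2\sqrt{\bar n/x}-\theta)$ does not depend on $\zeta$. Whatever the behavior of $b$, the lower limit of the average is at least $s\geq\pi^2/4$.

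The three contributions to Eq.~(\ref{eq:lowercl}) add up to at least $1+c+\pi^2/16$. For bounded $\bar n$, the vacuum component ensures $O_{1,\st}\geq\exp(-\bar n)$. Jensen's inequality extends the bound to mixtures of coherent states as above, which proves the second limit in Eq.~(\ref{eq:law}).

\section{CONCLUSION}\label{sec:conclusion}

We have derived the exact steady state of a symmetric $\Lambda$-type 3LS in a lossy two-mode cavity for arbitrary initial light, including detuning and spontaneous emission. For the resonant system with cavity losses only, the solution shows how far the populations can be controlled. A single field cannot approach complete transfer: the best value is $0.645$ in the limit of small losses and $1/2$ in the limit of high losses. Two fields can, and the optimal residual population is asymptotically $5.286/\bar n$. Classical light needs about $31\%$ more photons to reach the same small residual population.

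The optimal loss rate, $\kappa=2g\sqrt{\bar n}/\pi$, grows with the photon number, so the best transfer takes place in a low-$Q$ cavity. The exact single-field optimum $T_*$, the optimization over the detuning, and the case of unequal couplings or loss rates remain open.

\end{document}
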